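\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Gr\"uneisen Parameter for the Interacting Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gr\"uneisen ratio $\Gamma$ measures the pressure that a substance gains from heat supplied at fixed volume. It equals $2/3$ for the ideal Bose gas, and it has been suggested that it diverges at Bose-Einstein condensation if the transition is of first order. For interacting bosons in three dimensions, the question concerns the critical region, where perturbation theory fails. Here we bound $\Gamma$ rigorously for smooth repulsive potentials with a power-law tail. The bounds hold in the thermodynamic limit and assume nothing about the order of the transition. Let $n$ be the density, $a$ the Born scattering length and $T_c$ the ideal-gas transition temperature. For $T$ of order $T_c$ the small parameter is $\eta\sim(an^{1/3})^{1/2}$, and we find: \emph{i)} $-O(\eta)\le\Gamma\le 2/3+O(\eta)$ above, at and below the transition, so that $\Gamma$ does not diverge; \emph{ii)} $\Gamma=2/3+O(\eta)$ down to a temperature $T_*=T_c(1+O(\eta))$; \emph{iii)} below $T_*$, $\Gamma=2c_0/(3c_V)+O(\sqrt\eta)$, where $c_V$ is the specific heat and $c_0$ is that of the condensed ideal gas; \emph{iv)} the mean of $|\Gamma-2/3|$ over any energy window of relative width $\eta$ is $O(\eta)$. Any pronounced anomaly of $\Gamma$ at the transition must therefore be a narrow dip.
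\end{abstract}

\maketitle

\section{Introduction}

A bicycle pump gets warm in use, because a gas heats up when it is compressed quickly. The size of this effect is set by the ratio named after Gr\"uneisen \cite{Gruneisen},
\begin{equation}
\Gamma=\Bigl(\frac{\partial \ln T}{\partial\ln n}\Bigr)_S=V\,\frac{(\partial P/\partial T)_V}{(\partial E/\partial T)_V}=\Bigl(\frac{\partial P}{\partial e}\Bigr)_n ,
\label{def}
\end{equation}
where $n$ and $e$ are the particle and energy densities. The same name is given to the quotient of the expansivity and the isobaric specific heat, which is $\Gamma$ divided by the adiabatic bulk modulus. That quotient is widely used as a probe of critical points \cite{Zhu,Bartosch}. The present work concerns the dimensionless ratio (\ref{def}).

De Souza \emph{et al.} \cite{deSouza} evaluated Eq.~(\ref{def}) for several model gases. For ideal bosons they obtained $\Gamma=2/3$ on both sides of Bose-Einstein condensation (BEC). They also argued that $\Gamma$ diverges if BEC is treated as a first-order transition, and they left the effect of interactions as an open problem. Yu, Zhang and Guan \cite{Yu} later expressed $\Gamma$ through covariances and derived a scaling identity for interacting gases. For integrable gases in one dimension, $\Gamma$ has been computed with the Bethe ansatz \cite{Yu,Peng}, but these models have no transition at $T>0$.

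In three dimensions, the free energy of the dilute gas is known rigorously to first order in the scattering length \cite{Seiringer,Yin}, and the next term is known as an upper bound \cite{Brooks}. Such expansions cannot be differentiated twice, so they give no pointwise information on $\Gamma$. A proof of BEC for dilute hard spheres at sufficiently low positive temperature has recently been announced \cite{OpenAI}. The decay of correlations is under control above a window of relative width $(an^{1/3})^{1/2}$ over $T_c$ \cite{SU,Nam}. Inside that window perturbation theory is infrared divergent \cite{Baym}. What is known there comes from simulations \cite{AM,Spada} and from approximations, some of which do produce a first-order transition \cite{NRS}. We know of no earlier rigorous bound on $\Gamma$ in this window or below it.

Here we prove such bounds. We use Ginibre's representation of the Bose gas by Brownian loops \cite{GinibreFK}, with elementary loop estimates of the kind found in Refs.~\cite{GinibreFK,SU}. We also use the idea of bounding a variance from below by inserting a particle, which goes back to Ginibre \cite{Ginibre67} and has been developed for classical point processes in Ref.~\cite{DF}. The new step is to insert long loops, at fugacities that may exceed one, and to bound the joint fluctuations of the particle number and the interaction. The resulting inequality controls $\Gamma$ however large the critical fluctuations are. Section II states the result and derives an exact formula for $\Gamma$. Section III applies the formula to the ideal gas, the normal phase and BEC, takes the thermodynamic limit and discusses the outcome.

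\section{Thermodynamic Quantities}

We consider spinless bosons of mass $m$ in three dimensions and set $k_B=1$, $\beta=1/T$. The pair potential $v$ is even and of class $C^2$, with $v(0)>0$. We assume that
\begin{equation}
0\le v(x)\le {\rm const}\,(1+|x|)^{-p}\ \ (p>3),\qquad |(x\cdot\nabla) v|+|(x\cdot\nabla)^2v|\le\kappa\, v .
\label{V}
\end{equation}
The number $\kappa$ does not change when the height or the range of $v$ is rescaled. For example, the soft-core Van der Waals repulsion $v_0/[1+(|x|/R)^6]$ obeys Eq.~(\ref{V}) with $\kappa=42$ for all $v_0$ and $R$. Below, $C$ and $c$ denote positive constants that depend only on $\kappa$ and may change from line to line. The same applies to the constants implied by $O(\cdot)$.

Let $\lambda=(2\pi\hbar^2/mT)^{1/2}$, let $a=m\int v/(4\pi\hbar^2)$, and let $\delta=an^{1/3}$. We use the dimensionless quantities
\begin{equation}
\rho=n\lambda^3=\zeta(\tfrac32)\Bigl(\frac{T_c}{T}\Bigr)^{3/2},\qquad \eps=\frac{n}{T}\int v=2\delta\rho^{2/3},\qquad b=\frac\eps\rho,\qquad \eta=(1+\rho)^2\sqrt\eps .
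\end{equation}
At fixed $n$, the parameter $\eta$ decreases with $T$. It is of order $\sqrt\delta$ near $T_c$, and for small $\delta$ it is small whenever $T\gg\delta^{1/7}T_c$. We define $T_*$ by $\rho=\zeta(\frac32)-C_0\sqrt\eps$, where $C_0$ is a numerical constant fixed in Sec.~III\,B. For small $\delta$ this gives $T_*=T_c(1+O(\sqrt\delta))$.

The potential $v$ is tempered and superstable. Hence the grand-canonical pressure in a growing Dirichlet cube converges for every chemical potential, and its Legendre transform is the canonical free-energy density $f(T,n)$ \cite{Ruelle}. The function $f$ is convex in $n$, and $\beta f$ is concave in $\beta$. The pressure is $P=n\partial_nf-f$ and the energy density is $e=\partial_\beta(\beta f)$. Should $\beta f$ have a corner, we let $e$ run over the whole interval between the one-sided derivatives. Along an isochore we then regard $P$ and $T$ as functions of $e$ and put
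\begin{equation}
\Gamma=\frac{dP}{de},\qquad \frac1{c_V}=\frac{dT}{de},\qquad c_0=\frac{15}{4}\,\zeta(\tfrac52)\,\lambda^{-3}.
\end{equation}
This definition includes states of phase coexistence. The quantity $c_0$ is the specific heat per volume of the condensed ideal gas.

\medskip\noindent\textbf{Theorem.} \emph{There is $\eta_0>0$, depending only on $\kappa$, such that the following holds on the part of any isochore where $\eta<\eta_0$. The pressure is well defined, $P$ and $T$ are locally Lipschitz functions of $e$, and for almost every $e$}
\begin{align}
&-C\eta\le\Gamma\le\tfrac23+C\eta, \label{T1}\\
&\bigl|\Gamma-\tfrac23\bigr|\le C\eta &&\text{if }T>T_*, \label{T2}\\
&c_V\ge(1-C\eta)\,c_0\quad\text{and}\quad \Bigl|\Gamma-\frac23\,\frac{c_0}{c_V}\Bigr|\le C\sqrt\eta &&\text{if }T\le T_*. \label{T3}
\end{align}
\emph{Moreover, if $e_1<e_2$ and $\eta_1<\eta_0$ is the value of $\eta$ at $e_1$, then}
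\begin{equation}
\int_{e_1}^{e_2}\bigl|\Gamma-\tfrac23\bigr|\,de\le C\eta_1(e_2-e_1)+C\eta_1^2\,e_2 .
\label{T4}
\end{equation}

To obtain a workable formula for $\Gamma$, we measure lengths in units of $\lambda$ and keep the box $\Lambda=[0,L]^3$ fixed \emph{in these units}. At fixed fugacity $z=e^\alpha$, the temperature then enters only through the potential
\begin{equation}
u(x)=\beta v(\lambda x),\qquad \int u=b .
\end{equation}
With $t=\ln\beta$ we have $\partial_tu=(1+\frac12x\cdot\nabla)u$. Equation (\ref{V}) therefore gives
\begin{equation}
|\partial_tu|\le\kappa_1u,\qquad|\partial_t^2u|\le\kappa_1u,\qquad \kappa_1=1+\kappa .
\label{dom}
\end{equation}

By the Feynman-Kac formula \cite{GinibreFK}, the grand-canonical partition function is that of a classical gas of loops,
\begin{equation}
\Xi=\sum_{k\ge0}\frac1{k!}\int\nu(d\omega_1)\cdots\nu(d\omega_k)\,e^{-U(\xi)},\qquad \xi=\{\omega_1,\dots,\omega_k\}.
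\label{loops}
\end{equation}
A loop $\omega$ of length $|\omega|=j$ is a closed path of duration $j$. It represents $j$ particles and consists of $j$ legs of unit duration. The measure is $\nu=\sum_{j\ge1}\nu_j$. Here $\nu_j$ is $z^j/j$ times the Brownian bridge measure for the heat kernel $\tau^{-3/2}e^{-\pi|x|^2/\tau}$, integrated over the base point and restricted to paths that stay in $\Lambda$. Its total mass is
\begin{equation}
|\Lambda|\,\theta_jw_j,\qquad w_j=z^jj^{-5/2},
\end{equation}
where $\theta_j\le1$ depends only on $j$ and $L$, and $\theta_j\to1$ as $L\to\infty$.

Each pair of distinct legs $\gamma,\gamma'$ contributes $\int_0^1u(\gamma(\tau)-\gamma'(\tau))\,d\tau$ to $U$. We write $U(\omega)$ for the contribution of the pairs within one loop, and $U(\omega,\omega')$ for that of the pairs between two loops. The particle number is $N=\sum_{\omega\in\xi}|\omega|$. By Eq.~(\ref{V}), $v$ is strictly positive, so in a fixed box $U$ lies between two positive multiples of $N(N-1)$. The series (\ref{loops}) thus converges for all $\alpha$ and may be differentiated twice term by term.

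Let $\E$ be the expectation in the loop gas, and write $\langle F;G\rangle={\rm Cov}(F,G)/|\Lambda|$. We define
\begin{gather}
\Pi(\alpha,t)=\frac{\ln\Xi}{|\Lambda|},\qquad D=\partial_tU,\qquad d_1=\frac{\E D}{|\Lambda|},\qquad d_2=\frac{\E\,\partial_t^2U}{|\Lambda|},\\
\chi=\langle N;N\rangle,\qquad r=\frac{\langle N;D\rangle}{\chi},\qquad \Delta=\langle D-rN;D-rN\rangle\ge0 .
\end{gather}
Then $\Pi_t=-d_1$, $\Pi_{\alpha\alpha}=\chi$, $\Pi_{\alpha t}=-r\chi$ and $\Pi_{tt}=r^2\chi+\Delta-d_2$.

Given $T$ and $n$, we fix $\alpha$ by the condition $\Pi_\alpha=\rho$ and set $\beta f_L=\lambda^{-3}(\alpha\rho-\Pi)$. Legendre transforms of convergent convex functions converge in the interior of their domain, so $f_L\to f$ as $L\to\infty$. The pressure and energy derived from $f_L$ are
\begin{equation}
P_L=n\partial_nf_L-f_L=T\lambda^{-3}\,\Pi,\qquad e_L=\partial_\beta(\beta f_L)=T\lambda^{-3}\bigl(\tfrac32\Pi+d_1\bigr).
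\label{Pe}
\end{equation}

Let a dot denote $d/dt$ along an isochore, and put $y=\rho r$. From $\dot\rho=\frac32\rho$ we obtain
\begin{equation}
\dot\alpha=r+\frac{3\rho}{2\chi},\qquad \dot\Pi=y+\frac{3\rho^2}{2\chi}-d_1,\qquad \dot d_1=\tfrac32y-\Delta+d_2 .
\end{equation}
Since $T\lambda^{-3}\propto e^{-5t/2}$ and $d/dT=-\beta\,d/dt$, it follows that
\begin{align}
\cG&:=\lambda^3\frac{dP_L}{dT}=A-y+d_1,\qquad\qquad A:=\frac52\Pi-\frac{3\rho^2}{2\chi},\label{G}\\
\cC&:=\lambda^3\frac{de_L}{dT}=\tfrac32A-3y+\Delta+4d_1-d_2 .\label{C}
\end{align}
The finite-volume Gr\"uneisen ratio is $\Gamma_L=\cG/\cC$. These formulas are exact. The critical fluctuations enter them through $\chi$, $y$ and $\Delta$.

\section{Applications and Discussion}

We now evaluate Eqs.~(\ref{G}) and (\ref{C}), starting from the simplest case. The Bose functions are $g_s(z)=\sum_{j\ge1}z^jj^{-s}$.

\subsection{The Ideal Gas}

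For $v=0$, the quantities $y$, $\Delta$, $d_1$ and $d_2$ all vanish. Hence $\cG=A$ and $\cC=\frac32A$, which is the result $\Gamma=2/3$ of Ref.~\cite{deSouza}. Equivalently, $P=\frac23e$ by Eq.~(\ref{Pe}). This identity also holds when the condensed state is read as a two-phase mixture, so that reading does not change $\Gamma$.

\subsection{The Repulsive Gas}

From now on $\eta<\eta_0$, where $\eta_0$ is small enough for the finitely many requirements below. In particular, $\eps<\eta_0^2$. Choose an integer $j_0\ge1/\eps$ with $\ln(2\rho j_0^{3/2})\le\eps j_0$, and take $L$ so large that
\begin{equation}
\theta_j\ge1-\eps\qquad\text{for all }j\le j_0 .
\label{large}
\end{equation}
This can be done uniformly on compact sets of $(T,n)$.

\emph{Mean interaction energy.} Consider an ideal grand-canonical state in $\Lambda$ with mean density $\rho'$ and one-body density matrix $\gamma_0$. The Dirichlet eigenfunctions satisfy $|\varphi|^2\le8/|\Lambda|$, so $\gamma_0(x,x)\le8\rho'$. By Wick's theorem and $|\gamma_0(x,x')|^2\le\gamma_0(x,x)\gamma_0(x',x')$, the mean interaction in this state is at most $8b\rho'^2|\Lambda|$.

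Take $\rho'=\rho$. Among states of mean density $\rho$, the ideal state minimizes the free energy without the interaction, and the interacting state minimizes it with the interaction. Subtracting the two inequalities gives $\E U\le8b\rho^2|\Lambda|$. Then, by Eq.~(\ref{dom}),
\begin{equation}
|d_1|+|d_2|\le C\eps\rho .
\label{d}
\end{equation}
Next take the ideal state of any fugacity $z\le1$, for which $\rho'\le g_{3/2}(z)\le\zeta(\frac32)z$. The Peierls-Bogoliubov inequality, the condition $U\ge0$ and Eq.~(\ref{large}) yield
\begin{equation}
g_{5/2}(z)-C(\eps z+bz^2)\le\Pi\le g_{5/2}(z)\qquad(z\le1).
\label{Pi}
\end{equation}

\emph{Inserting a loop.} For a function $F$ of the configuration, let $\nabla_\omega F=F(\xi\cup\omega)-F(\xi)$. Put $W(\omega|\xi)=\nabla_\omega U\ge0$ and $q(\omega|\xi)=e^{-W(\omega|\xi)}\le1$. Singling out one loop in Eq.~(\ref{loops}) gives the Georgii-Nguyen-Zessin identity \cite{NZ},
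\begin{equation}
\E\sum_{\omega\in\xi}F(\omega,\xi\setminus\omega)=\E\int\nu(d\omega)\,q(\omega|\xi)\,F(\omega,\xi).
\label{GNZ}
\end{equation}

Two integrals are needed. First, dropping the confinement and integrating the base point of $\omega$ over $\mathbb R^3$, we find for every loop $\omega'$
\begin{equation}
\int\nu_j(d\omega)\,U(\omega,\omega')\le b\,jw_j\,|\omega'| .
\label{mutual}
\end{equation}
Second, on a free bridge of duration $j$, the displacement over a time $i$ is Gaussian, with density at most $[\frac1i+\frac1{j-i}]^{3/2}$. The mean of $U(\omega)$ on such a bridge is therefore at most
\begin{equation}
b\sum_{i=1}^{j-1}(j-i)\Bigl[\frac1i+\frac1{j-i}\Bigr]^{3/2}=\frac{bj}2\sum_{i=1}^{j-1}\Bigl[\frac1i+\frac1{j-i}\Bigr]^{3/2}\le\sqrt2\,\zeta(\tfrac32)\,bj\le4bj ,
\label{self}
\end{equation}
and it vanishes for $j=1$. Together with $\E N=\rho|\Lambda|$, these two bounds give
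\begin{equation}
\E\int\nu_j(d\omega)\,W(\omega|\xi)\le|\Lambda|\,b(\rho+4)\,jw_j .
\label{W}
\end{equation}
For $j=1$, the factor $b(\rho+4)$ may be replaced by $b\rho=\eps$.

\emph{The fugacity.} Let $\ell_j$ be the mean number of loops of length $j$ per volume, so that $\rho=\sum_jj\ell_j$. By Eq.~(\ref{GNZ}), $\ell_j=|\Lambda|^{-1}\E\int\nu_j\,e^{-W}$. The condition $W\ge0$ and Jensen's inequality with Eq.~(\ref{W}) imply
\begin{equation}
\theta_jw_j\,e^{-jb(\rho+4)/\theta_j}\le\ell_j\le w_j .
\label{ell}
\end{equation}
The lower bound for $j=1$, with $\eps$ in place of $b(\rho+4)$, and the upper bound for all $j$ give, respectively,
\begin{equation}
z\le2\rho,\qquad\text{and}\qquad \rho\le g_{3/2}(z)\le\zeta(\tfrac32)z\quad\text{if }z\le1 .
\label{zrho}
\end{equation}
If $\rho\ge\frac14$, then $b(\rho+4)\le17\eps$, and so
\begin{equation}
\ell_j\ge(1-\eps)\,j^{-5/2}e^{j(\alpha-18\eps)}\qquad(j\le j_0).
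\label{ell2}
\end{equation}
In this case the inequality $\rho\ge j_0\ell_{j_0}$ and the choice of $j_0$ show that $\alpha\le19\eps$.

Suppose that $\alpha\ge-12\eps$. Then $z\ge\frac12$, so $\rho\ge\frac14$, and Eq.~(\ref{ell2}) gives
\begin{equation}
\rho\ge(1-\eps)\sum_{j\le1/\eps}j^{-3/2}e^{-30\eps j}\ge\zeta(\tfrac32)-C_0\sqrt\eps .
\end{equation}
Here we used $1-e^{-x}\le x$ in the sum and bounded the omitted tail by a multiple of $\sqrt\eps$. This inequality fixes $C_0$.

Conversely, suppose that $\rho\ge\zeta(\frac32)-C_0\sqrt\eps$ and $\alpha<0$. The terms with $j\ge1/|\alpha|$ show that $\zeta(\frac32)-g_{3/2}(e^\alpha)\ge c\min(1,|\alpha|^{1/2})$. By Eq.~(\ref{zrho}), this forces $|\alpha|\le C\eps$. We have thus proved that
\begin{equation}
T>T_*\ \Longrightarrow\ \alpha<-12\eps,\qquad\qquad T\le T_*\ \Longrightarrow\ |\alpha|\le C\eps .
\label{alpha}
\end{equation}

\emph{A test variable.} Let $h_j\ge0$ be bounded, with $\sum_jjh_jw_j<\infty$, and define
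\begin{equation}
S(\xi)=\sum_{\omega\in\xi}h_{|\omega|}-\int\nu(d\omega)\,h_{|\omega|}\,q(\omega|\xi).
\end{equation}
For any $F$ bounded by a polynomial in $N$, Eq.~(\ref{GNZ}) gives
\begin{equation}
\E[SF]=\E\int\nu(d\omega)\,h_{|\omega|}\,q(\omega|\xi)\,\nabla_\omega F .
\label{ibp}
\end{equation}
In particular, $\E S=0$. We apply Eq.~(\ref{ibp}) to $F=N$, $D$ and $S$. Clearly $\nabla_\omega N=|\omega|$, and $|\nabla_\omega D|\le\kappa_1W(\omega|\xi)$ by Eq.~(\ref{dom}). Furthermore, by Eq.~(\ref{mutual}),
\begin{equation}
\nabla_\omega S=h_{|\omega|}+\int\nu(d\omega')\,h_{|\omega'|}\,q(\omega'|\xi)\bigl(1-e^{-U(\omega,\omega')}\bigr)\le h_{|\omega|}+b|\omega|\sum_jjh_jw_j .
\end{equation}
Using also $q\le1$ and Eq.~(\ref{W}), we arrive at
\begin{align}
\langle S;N\rangle&=\sum_jjh_j\ell_j,\label{SN}\\
|\langle S;D\rangle|&\le\kappa_1b(\rho+4)\sum_jjh_jw_j,\label{SD}\\
\langle S;S\rangle&\le\sum_jh_j^2\ell_j+b\Bigl(\sum_jjh_jw_j\Bigr)\Bigl(\sum_jjh_j\ell_j\Bigr).\label{SS}
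\end{align}
No decay of correlations has been assumed, so these relations remain valid at a critical point.

\subsection{The Normal Phase}

Let $T>T_*$. Then $ze^{12\eps}<1$, $z$ is comparable to $\rho$ by Eq.~(\ref{zrho}), and $\eta$ is comparable to $\sqrt\eps$.

Choose $h_j=1$. Then $\langle S;N\rangle=\rho$, and the Cauchy-Schwarz inequality with Eq.~(\ref{SS}) gives
\begin{equation}
\rho^2/\chi\le\langle S;S\rangle\le g_{5/2}(z)+C\eps\rho .
\end{equation}
Combined with Eq.~(\ref{Pi}), this shows that $A\ge g_{5/2}(z)-C\eps\rho$. Hence
\begin{equation}
c\rho\le A\le C\rho,\qquad\chi\ge c\rho .
\label{Anormal}
\end{equation}

To bound the variance of $D$, we use Theorem 1 of Ref.~\cite{Ueltschi} in the following form. Let $\tilde\nu$ be a complex measure, and let $\phi$ be a symmetric function with $|1+\phi|\le1$. Suppose that a function $K\ge0$ satisfies $\int e^Kd|\tilde\nu|<\infty$ and
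\begin{equation}
\int|\tilde\nu|(d\omega')\,|\phi(\omega,\omega')|\,e^{K(\omega')}\le K(\omega)\quad\text{for all }\omega .
\label{KP}
\end{equation}
Then the partition function with one-body measure $\tilde\nu$ and pair weights $1+\phi$ equals $\exp(\int d\tilde\nu+R)$, where $|R|\le\int(e^K-1)\,d|\tilde\nu|$.

Let $\Xi(s)$ be the series (\ref{loops}) with $U$ replaced by $U+sD$, for complex $s$ with $|s|<1/\kappa_1$. It is holomorphic in $s$ and has the above form, with
\begin{equation}
\tilde\nu(d\omega)=e^{-U(\omega)-sD(\omega)}\nu(d\omega),\qquad 1+\phi(\omega,\omega')=e^{-U(\omega,\omega')-sD(\omega,\omega')}.
\end{equation}
By Eq.~(\ref{dom}), ${\rm Re}(u+s\partial_tu)\ge0$ and $|u+s\partial_tu|\le2u$. Consequently $|\tilde\nu|\le\nu$, $|1+\phi|\le1$ and $|\phi|\le2U(\omega,\omega')$.

Take $K(\omega)=12\eps|\omega|$. Then $\int e^Kd\nu\le|\Lambda|g_{5/2}(ze^{12\eps})$ is finite. By Eqs.~(\ref{mutual}) and (\ref{zrho}), the left side of Eq.~(\ref{KP}) is at most
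\begin{equation}
2b\,g_{3/2}(ze^{12\eps})\,|\omega|\le4\zeta(\tfrac32)\,e^{12\eps}\eps\,|\omega|\le12\eps|\omega| .
\end{equation}
The cited theorem therefore applies, and $|R|\le12\eps\,g_{3/2}(ze^{12\eps})|\Lambda|\le C\eps\rho|\Lambda|$. In addition, Eq.~(\ref{self}) gives
\begin{equation}
\Bigl|\int d\tilde\nu-\int d\nu\Bigr|\le2\int\nu(d\omega)\,U(\omega)\le8b|\Lambda|\sum_{j\ge2}jw_j\le C\eps\rho|\Lambda| .
\end{equation}
So $\ln|\Xi(s)|-\int d\nu$ is harmonic on the disc and bounded there by $C\eps\rho|\Lambda|$. Its second derivative along the real axis at $s=0$ is the variance of $D$. The interior estimate for harmonic functions now yields $\langle D;D\rangle\le C\eps\rho$.

Since $\Delta\le\langle D;D\rangle$ and $r^2\chi\le\langle D;D\rangle$, we get $\Delta\le C\eps\rho$ and $|y|\le C\rho\sqrt\eps$. We insert these bounds, with Eqs.~(\ref{d}) and (\ref{Anormal}), into Eqs.~(\ref{G}) and (\ref{C}). The result is
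\begin{equation}
c\rho\le\cC\le C\rho,\qquad\bigl|\Gamma_L-\tfrac23\bigr|\le C\eta\qquad(T>T_*).
\label{normal}
\end{equation}

\subsection{Bose-Einstein Condensation}

Let $T\le T_*$, a range that contains the critical window and the condensed phase. Now $\rho\ge2$, so $b\le\eps$, and $|\alpha|\le C\eps$ by Eq.~(\ref{alpha}). No upper bound on the fluctuations is available here, and we shall not need one.

We first locate $\Pi$. If $\alpha\le0$, Eq.~(\ref{Pi}) gives $\Pi=\zeta(\frac52)+O(\eps)$. If $\alpha>0$, monotonicity and convexity give $0\le\Pi(\alpha,t)-\Pi(0,t)\le\alpha\rho$, and Eq.~(\ref{Pi}) applies to $\Pi(0,t)$. In both cases
\begin{equation}
\Pi=\zeta(\tfrac52)+O(\eta).
\label{Picond}
\end{equation}

Next, choose $h_j=j$ for $j\le1/\eps$ and $h_j=0$ otherwise. In this range of $j$, both $w_j$ and $\ell_j$ lie between $cj^{-5/2}$ and $Cj^{-5/2}$, by Eqs.~(\ref{ell}) and (\ref{ell2}). Hence
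\begin{equation}
M:=\sum_{j\le1/\eps}j^2\ell_j\qquad\text{and}\qquad\sum_{j\le1/\eps}j^2w_j
\end{equation}
both lie between $c\eps^{-1/2}$ and $C\eps^{-1/2}$. Equations (\ref{SN})--(\ref{SS}) become
\begin{equation}
\langle S;N\rangle=M,\qquad|\langle S;D\rangle|\le C\eps M,\qquad\langle S;S\rangle\le(1+C\sqrt\eps)M\le2M .
\end{equation}
Thus $S$ is strongly correlated with $N$ but only weakly with $D$. We apply the Cauchy-Schwarz inequality to the pair $(S,N)$ and to the pair $(S,D-rN)$, obtaining
\begin{equation}
\chi\ge M/2,\qquad |r|M\le C\eps M+\sqrt{2M\Delta}.
\end{equation}
Because $\rho^2/M\le C\eta$ and $\eps\rho\le\eta$, it follows that
\begin{equation}
\frac{\rho^2}{\chi}\le C\eta,\qquad |y|\le C\eta+C\sqrt{\eta\Delta}.
\label{key}
\end{equation}

The second inequality is the central one. It says that $y$, which could enhance $\Gamma$, can be large only if $\Delta$, which adds to the specific heat, is much larger still. Put $\sigma=\frac52\zeta(\frac52)$, so that $c_0=\frac32\sigma\lambda^{-3}$. By Eqs.~(\ref{d}), (\ref{Picond}) and (\ref{key}),
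\begin{equation}
\cG=\sigma-y+O(\eta),\qquad\cC=\tfrac32\sigma-3y+\Delta+O(\eta).
\end{equation}
Equation (\ref{key}) also implies $|y|\le\Delta/6+C\eta$. Therefore
\begin{equation}
\cC\ge\tfrac32\sigma+\tfrac12\Delta-C\eta\ge\sigma+\tfrac12\Delta,\qquad \cG-\tfrac23\cC=y-\tfrac23\Delta+O(\eta)\le C\eta .
\label{Clow}
\end{equation}
In the opposite direction, Eq.~(\ref{key}) gives $|y|\le\sigma/2+C\eta+C\eta\Delta$, whence $\cG\ge-C\eta\Delta\ge-C\eta\,\cC$. Finally, $\cC\ge\sqrt{2\sigma\Delta}$ by Eq.~(\ref{Clow}), so $|\cG-\sigma|\le C\sqrt\eta\,\cC$. Dividing these inequalities by $\cC$, we obtain
\begin{equation}
-C\eta\le\Gamma_L\le\tfrac23+C\eta,\qquad\Bigl|\Gamma_L-\frac\sigma\cC\Bigr|\le C\sqrt\eta\qquad(T\le T_*).
\label{cond}
\end{equation}

\subsection{Gr\"uneisen Parameter in the Thermodynamic Limit}

Second derivatives of $f_L$ need not converge, so we pass to the limit in integrated form.

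In both temperature ranges we have shown that $1/\chi\le C$ or $1/\chi\le C/\rho$. Since $\partial_n^2(\beta f_L)=\lambda^3/\chi$, the convex functions $f_L(T,\cdot)$ have second derivatives that are locally bounded, uniformly in $L$. Hence $f$ is differentiable in $n$, and $P_L\to P$. The pressure is also continuous in $T$. Indeed, $f$ is continuous in $T$, and derivatives of convex functions converge wherever the limit is differentiable. Similarly, $\cC>0$ makes $\beta f_L$ concave in $\beta$. Thus $e_L\to e$ at every temperature where $\beta f$ is differentiable, that is, at all but countably many.

Let $T_1<T_2$ be two such temperatures, with $\eta_1=\eta(T_1)<\eta_0$. We multiply the bounds on $\Gamma_L$ in Eqs.~(\ref{normal}) and (\ref{cond}) by $de_L/dT>0$, integrate over $[T_1,T_2]$ and let $L\to\infty$. This gives
\begin{equation}
-C\eta_1(e_2-e_1)\le P_2-P_1\le\bigl(\tfrac23+C\eta_1\bigr)(e_2-e_1).
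\label{secant}
\end{equation}
The lower bounds on $\cC$ give $e_2-e_1\ge c\int_{T_1}^{T_2}\min(n,\lambda^{-3})\,dT$ in the same way. If $T_1>T_*$, we also obtain
\begin{equation}
\bigl|P_2-P_1-\tfrac23(e_2-e_1)\bigr|\le C\eta_1(e_2-e_1),\qquad e_2-e_1\le Cn(T_2-T_1),
\end{equation}
so $e$ has no jump above $T_*$. If $T_2\le T_*$, we obtain instead
\begin{equation}
e_2-e_1\ge(1-C\eta_1)\int_{T_1}^{T_2}c_0\,dT,\qquad\Bigl|P_2-P_1-\frac23\int_{T_1}^{T_2}c_0\,dT\Bigr|\le C\sqrt{\eta_1}\,(e_2-e_1).
\label{secant2}
\end{equation}

By the continuity of $P$, these inequalities extend to the one-sided limits of $e$. Across a jump of $e$, both $P$ and $T$ are constant, and Eqs.~(\ref{secant}) and (\ref{secant2}) hold trivially. The inequalities therefore hold for all pairs of states in their respective ranges. It follows that $P$ and $T$ are locally Lipschitz functions of $e$. Letting $e_2\to e_1$ at a point of differentiability proves Eqs.~(\ref{T1})--(\ref{T3}).

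It remains to prove Eq.~(\ref{T4}). By Eqs.~(\ref{Pi}) and (\ref{Picond}), $\Pi\ge c\min(1,\rho)$. By Eq.~(\ref{d}), $|d_1|\le C\eta^2\min(1,\rho)$. Equation (\ref{Pe}) then gives $|P_L-\frac23e_L|\le C\eta^2e_L$. This bound passes to the limit, and by convexity in $e$ it holds inside a jump as well. Using $|x|=2\max(x,0)-x$ and the upper bound in Eq.~(\ref{T1}), we conclude that
\begin{equation}
\int_{e_1}^{e_2}\bigl|\Gamma-\tfrac23\bigr|\,de\le2C\eta_1(e_2-e_1)-\Bigl[P-\tfrac23e\Bigr]_{e_1}^{e_2}\le2C\eta_1(e_2-e_1)+2C\eta_1^2e_2 .
\end{equation}
This completes the proof of the Theorem.

\subsection{Gr\"uneisen Parameter in the Vicinity of the Transition}

Simulations place the transition of the dilute gas at a relative distance of order $\delta$ above $T_c$ \cite{AM}, well inside the range $T\le T_*$. The proof uses neither this location nor the existence of a condensate. Equation (\ref{T1}) applies equally to a continuous transition and to a region of phase coexistence. For the gases considered here, it excludes the divergence proposed in Ref.~\cite{deSouza}, even if the transition were of first order.

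Equation (\ref{T3}) identifies the only way in which $\Gamma$ can depart appreciably from $2/3$: the specific heat must rise above $c_0$, and $\Gamma$ then falls in inverse proportion. Equation (\ref{T4}) limits the extent of such a dip. In a window with $e_2-e_1=\eta_1e_2$, the states with $|\Gamma-\frac23|>x$ occupy at most a fraction $C\eta_1/x$. In particular, the constant $2/3$ in Eq.~(\ref{T1}) cannot be lowered.

The result has three limitations. First, we have not proved the pointwise bound $\Gamma\ge\frac23-o(1)$ below $T_*$. By Eq.~(\ref{T3}), it is equivalent to the upper bound $c_V\le(1+o(1))c_0$. Second, the error $\sqrt\delta$ is probably not optimal. A formal differentiation of the first-order free energy \cite{Seiringer,Yin} suggests a positive correction of order $\delta$ below $T_c$, but this is only a heuristic. Third, the hypotheses exclude hard cores, potentials of strictly finite range and temperatures $T\lesssim\delta^{1/7}T_c$. They also exclude liquid $^4$He, which is not dilute.

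\section{Conclusions}

We have bounded the Gr\"uneisen ratio of a three-dimensional repulsive Bose gas in the thermodynamic limit, through the normal phase, the critical window and the condensed phase. For temperatures of order $T_c$, interactions raise $\Gamma$ above $2/3$ by at most $O((an^{1/3})^{1/2})$. The ideal value is recovered to this accuracy pointwise above $T_*$, and in the mean below it. Bose-Einstein condensation thus produces no divergence of $\Gamma$ in these gases. The extension to hard cores and a pointwise upper bound on the specific heat at the transition remain to be addressed.

\end{document}
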